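\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\universal}{Universal}
\DeclareMathOperator{\order}{Order}
\DeclareMathOperator{\cost}{Cost}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Tight Better-Than-Worst-Case Bounds for\\ Randomized Element Distinctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{element distinctness} problem, one must decide by comparisons whether a list of $n$ values contains two equal ones. The equalities in an input form a graph $G$, and a good algorithm should be nearly as fast, for every $G$, as the best algorithm designed for $G$. Van der Hoog, Rotenberg and Rutschmann showed that among deterministic algorithms the best such competitive ratio is $\Theta(\log\log n)$. However, random sampling is often much faster than the deterministic optimum, so neither of their bounds settles the following question:
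\begin{quote}
\emph{Can a randomized algorithm be universally optimal for element distinctness?}
\end{quote}
We remove the restriction to deterministic algorithms. We determine the randomized comparison complexity of every graph $G$ up to a constant factor, by an explicit formula in its clique sizes. We give a Las Vegas algorithm that is $O(1)$-competitive against all deterministic algorithms and $O(\log\log n)$-competitive against all randomized ones, and we prove that no randomized algorithm, even with two-sided error, is $o(\log\log n)$-competitive. More precisely, the graphs fall into $\Theta(\log\log n)$ scales, and an overhead of $O(c_j)$ on each scale $j$ is achievable if and only if $\sum_j 1/c_j$ converges. For order-oblivious instance optimality and for set intersection, the optimal randomized ratio is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

An instance of \emph{element distinctness} is a list $I$ of $n$ values from a totally ordered set, and the question is whether two of them are equal. An instance of \emph{set intersection} consists of two such lists, and the question is whether they have a value in common. We study the number of comparisons that these problems require.

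\paragraph{Complexity.}
Sorting solves both problems with $O(n\log n)$ comparisons. In the worst case this is optimal, also for probabilistic decision trees, by Manber and Tompa~\cite[JACM'85]{MT}. Repeated values can make comparison problems easier. Munro and Spira~\cite[SICOMP'76]{MS} analyzed sorting in terms of multiplicities, and Misra and Gries~\cite[SCP'82]{MG} did so for finding frequent elements.

Jacob~\cite[MFCS'07]{Jacob} studied randomized algorithms that find a duplicate with small probability. He showed that the best success probability that $t$ comparisons can guarantee is $\Theta(\min\{t/n,1\}\cdot t/(n\log t))$. For $t\le n$, this is a factor $\log t$ more than one obtains by sorting a sample of $t/\log t$ elements. It can be attained by sampling $t$ elements and sorting only a short random range of ranks. The bound is a worst case over all inputs with a duplicate, and does not depend on their multiplicities.

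\paragraph{Universal optimality.}
An algorithm is \emph{universally optimal} if, for every value of some structural parameter of the input, it is within a constant factor of the best algorithm tailored to that value. The term is due to Haeupler, Wajc and Zuzic~\cite[STOC'21]{HWZ}, and was brought to sequential algorithms by Haeupler et al.~\cite[FOCS'24]{Dijkstra}. Closely related notions are the order-oblivious instance optimality of Afshani, Barbay and Chan~\cite[FOCS'09]{ABC} and the unlabeled certificates of Grossman, Komargodski and Naor~\cite[ITCS'20]{GKN}.

In the latter framework, Ben-Eliezer, Grossman and Naor~\cite[ICALP'25]{BGN} proved that randomized collision search in a function $f\colon[n]\to[n]$ has ratio $\Omega(\log n)$. Ben-Eliezer, Grossman, Rozho\v{n} and T\v{e}tek~\cite{BGRT} recently matched this below the birthday threshold. Their algorithms count evaluations of $f$ and exploit iterating it, so these results do not apply to comparisons.

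\subsection{Better-than-worst-case element distinctness with randomization}

Our starting point is the work of van der Hoog, Rotenberg and Rutschmann~\cite{HRR}. They associate with an input $I$ the graph $G(I)$ that joins positions holding equal values, and take its isomorphism type as the structural parameter. For deterministic algorithms, they determine the complexity of each graph and prove that the best competitive ratio is $\Theta(\log\log n)$. They also prove that the ratio is $\Theta(\log n)$ in the order-oblivious model and for set intersection.

\paragraph{Problem statement.}
As noted in~\cite{HRR}, randomization changes the problem. If one value fills half of the list, its complexity drops from linear to constant. A randomized algorithm thus has more power, but it also faces far stronger competitors. We ask for the randomized complexity of each graph, and for the price of not knowing the graph.

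\paragraph{Contributions.}
We answer both questions up to constant factors. Let $P$ be the number of ordered pairs of equal elements, and let $k=n/\sqrt P$ be the sample size at which duplicates begin to appear. Let $H(L)$ count the elements whose value occurs at least $L$ times. We prove that the randomized complexity of a graph $G$ with $P>0$ is
\[
\Theta\Bigg(\min_{\substack{L\ge 2\\ H(L)>0}}\; n\sqrt{\frac{\log\big(2n/H(L)\big)\cdot\log(2k)}{H(2)+\dots+H(L)}}\Bigg)
\]
(Theorem~\ref{thm:complexity}). For example, suppose that a $2^{-h}$ fraction of the elements lies in groups of $2^h$ equal values and all others are distinct, where $1\le h\le\frac12\log n$. Then $k=\Theta(\sqrt n)$ for all $h$, but the complexity is $\Theta(\sqrt{h\,n\log n})$.

We then give one Las Vegas algorithm that is $O(1)$-competitive against deterministic algorithms and $O(\log\log n)$-competitive against randomized ones (Theorem~\ref{thm:competitive}). The first guarantee shows that the lower bound of~\cite{HRR}, whose competitor is deterministic, fails for randomized algorithms. Nevertheless, we prove that the second guarantee is optimal (Theorem~\ref{thm:ratio}). The reason is a direct-sum phenomenon: inputs like those in the example, for $h=1,2,4,8,\dots$, cannot share work. This also characterizes how the overhead can be distributed among the scales (Theorem~\ref{thm:kraft}).

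\begin{center}
\begin{tabular}{llll}
\toprule
Algorithm & Competitor & Optimal ratio & \\
\midrule
deterministic & deterministic & $\Theta(\log\log n)$ & \cite{HRR}\\
randomized & deterministic & $\Theta(1)$ & Theorem~\ref{thm:competitive}\\
randomized & randomized & $\Theta(\log\log n)$ & Theorems~\ref{thm:ratio} and~\ref{thm:competitive}\\
\bottomrule
\end{tabular}
\end{center}

Finally, we extend the $\Theta(\log n)$ ratios of~\cite{HRR} to randomized algorithms (Theorems~\ref{thm:order} and~\ref{thm:intersection}). All our bounds concern the expected number of comparisons. We do not study how the complexity depends on a failure probability that tends to zero.

\paragraph{Earlier ideas that we use.}
Our main procedure exploits the same trade between sampling and sorting as Jacob's bound, and we claim no novelty for its version with a single range of ranks. We add the use of many ranges, whose number must match the graph. Our lower bounds use a probabilistic form of the adversary that pushes elements down a binary tree. This adversary is the main tool of~\cite{HRR} and has a long history; see~\cite{AK,BGLY,BCR}. We combine it with a random rotation of the duplicates and the Hardy--Littlewood maximal inequality~\cite{HL}. Our schedule of procedures follows the idea of Levin's universal search~\cite{Levin}.

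\section{Preliminaries}

Logarithms have base $2$, and $n\ge2$. A comparison takes two different positions and returns $<$, $=$ or $>$. An element is \emph{touched} once it takes part in a comparison.

\paragraph{Algorithms and runtime.}
We write $\cost(\cA,I)$ for the expected number of comparisons of algorithm $\cA$ on input $I$. A \emph{Las Vegas} algorithm is always correct and outputs an equal pair if there is one. A \emph{bounded-error} algorithm only answers yes or no, and is correct with probability at least $2/3$ on every input. Our upper bounds are Las Vegas, and our lower bounds hold for bounded-error algorithms.

Let $\bG_n$ be the set of $n$-vertex graphs that are disjoint unions of cliques. Following~\cite{HRR}, we call these cliques \emph{clusters} and put
\[
\universal(\cA,G)=\max_{I:\,G(I)\cong G}\cost(\cA,I),\qquad
\order(\cA,I)=\max_{I'\text{ a permutation of }I}\cost(\cA,I').
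\]
An algorithm $\cA$ is \emph{$f(n)$-competitive} if $\universal(\cA,G)\le f(n)\universal(\cA',G)$ for all $G\in\bG_n$ and all bounded-error $\cA'$. It is \emph{$f(n)$-order-competitive} if the same holds for $\order$. We use two elementary facts.

\begin{lemma}\label{lem:coupling}
Let $I,I'$ be jointly distributed inputs with opposite answers, and let $\cA$ be a bounded-error algorithm with $\E\cost(\cA,I)\le B/12$. Run $\cA$ on both inputs with the same coins. With probability at least $1/4$, one of the first $B$ comparisons has different outcomes in the two runs. In particular, $\cA$ has cost at least $1/12$ on every input.
\end{lemma}
\begin{proof}
Consider the event that $\cA$ halts within $B$ comparisons and gives the answer that is correct for $I$. By Markov's inequality, it has probability at least $2/3-1/12$ on $I$. It has probability at most $1/3$ on $I'$. For the last statement, note that the conclusion is impossible if $B<1$.
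\end{proof}

\begin{lemma}\label{lem:ranks}
Give each of several disjoint finite sets an independent, uniformly random ranking. Suppose that a procedure selects items one by one, and learns only the relative order of the selected items within each set. Conditioned on its transcript, the selected items of each set occupy a uniformly random set of ranks of the given size.
\end{lemma}
\begin{proof}
Fix the coins. A given transcript occurs exactly when certain fixed items have a certain relative order. The relative order of fixed items is independent of the set of ranks that they occupy.
\end{proof}

\paragraph{Graphs and quantities.}
Let $G\in\bG_n$ have cluster sizes $s_1\ge\dots\ge s_m$ with $s_1\ge2$. Put
\[
P=\sum_i s_i(s_i-1),\qquad k=n/\sqrt P,\qquad \Lambda=\log(2k).
\]
For $2\le L\le s_1$, let $H(L)$ be the total size of the clusters of size at least $L$, and put
\[
h(L)=\Big\lfloor\log\frac{2n}{H(L)}\Big\rfloor,\qquad
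P(L)=\sum_{L'=2}^{L}H(L')=\sum_i s_i\big(\min\{s_i,L\}-1\big).
\]
Thus $h$ is non-decreasing, $h(L)\ge 1$, and $n2^{-h(L)}<H(L)\le n2^{1-h(L)}$.

\begin{definition}
We define
\[
R(G)=\min_{2\le L\le s_1} n\sqrt{h(L)\,\Lambda/P(L)}.
\]
The \emph{scale} of $G$ is $j(G)=\lceil\log h(L)\rceil$, where $L$ is the smallest minimizer. For the edgeless graph we put $R(G)=n\log n$ and assign no scale.
\end{definition}

We have $1<k\le n$ and $s_1^2/2\le P\le ns_1$. Hence $H(L)\ge s_1\ge n/k^2$. Since $P(L)\le P(s_1)=P$, it follows that
\begin{equation}\label{eq:basic}
s_1\le\sqrt2\,n/k,\qquad h(L)\le2\Lambda,\qquad k\sqrt\Lambda\le R(G)\le\sqrt2\,k\Lambda.
\end{equation}
In particular, all scales are at most $\log\log n+O(1)$.

\section{Algorithms for element distinctness}

We use two procedures, each of which either returns an equal pair or gives up. Both break ties by position. A \emph{$T$-sample} contains each element independently with probability $\tau=\min\{1,T/n\}$. Both procedures give up immediately if their $T$-sample has more than $20T$ elements, which happens with probability at most $1/20$.

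\medskip\noindent
\texttt{Sample Sorting}$(T)$: Sort a $T$-sample and test adjacent elements for equality.

\medskip\noindent
\texttt{Window Sorting}$(B,h)$, for integers $B$ and $1\le h\le\frac1{1000}\log B$:
\begin{enumerate}
\item Put $T=B/h$ and $w=\lfloor B/(2^h\log B)\rfloor$. Draw a $T$-sample $S$, and give up if it is empty.
\item Choose $2^h$ starting ranks independently and uniformly from $\{1,\dots,|S|\}$. A starting rank $r$ defines the \emph{window} of ranks $r,\dots,\min\{r+w,|S|\}$.
\item Partition $S$ at the endpoints of all windows.
\item Sort each window and test adjacent elements for equality.
\end{enumerate}

The first procedure makes $O(T\log 2T)$ comparisons, and it decides the problem if $T\ge n$. In the second, Step~3 applies linear-time selection~\cite{BFPRT} to the middle endpoint and recurses on both sides, using $O(Th)$ comparisons. Step~4 uses $O(2^hw\log B)$. So \texttt{Window Sorting} makes $O(B)$ comparisons.

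The parameter $h$ expresses a trade-off. If the duplicates occupy a $2^{-h}$ fraction of the sorted order, about $2^h$ windows are needed to meet them. But more windows make partitioning more expensive, which forces a smaller sample.

\paragraph{Analysis of Sample Sorting.}
We need the following form of the birthday bound.

\begin{lemma}\label{lem:birthday}
Fix a collection of clusters, and let $P'$ be the sum of $s_i(s_i-1)$ over it. A $T$-sample contains two elements from one of these clusters with probability at least $\frac1{10}\min\{1,\tau^2P'\}$. Hence, if $T\ge k$, \texttt{Sample Sorting}$(T)$ finds a duplicate with probability at least $1/20$.
\end{lemma}
\begin{proof}
Assume $P'>0$. Let $X$ count the sampled equal pairs in the collection, so that $\mu=\E X=\tau^2P'/2$. Since $s_i-2\le\sqrt{P'}$,
\[
\E X^2\le\mu^2+\mu+\tau^3\sum_i s_i(s_i-1)(s_i-2)\le\mu^2+\mu+(2\mu)^{3/2}\le\tfrac52(\mu^2+\mu).
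\]
Now apply $\Pr[X>0]\ge\mu^2/\E X^2$. For the second statement, either $T\ge n$ or $\tau^2P\ge1$.
\end{proof}

\paragraph{Analysis of Window Sorting.}
The next lemma holds however the clusters are arranged in the sorted order.

\begin{lemma}\label{lem:window}
Let $B$ be sufficiently large and $k\ge B^{4/5}$. Suppose that some $L$ satisfies $h(L)\le h\le\frac1{1000}\log B$ and $B^2P(L)\ge n^2h\log B$. Then \texttt{Window Sorting}$(B,h)$ finds a duplicate with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
From $P\ge H(L)>n2^{-h}$ we get $n\ge k^22^{-h}\ge B$, so $\tau=B/(hn)$. Put $q=(\log B)/h\ge1000$. The hypothesis says that $\tau^2P(L)\ge q$.

Let $\beta=2w/\tau$. Then $n/(2^hq)\le\beta\le2n/(2^hq)$, so $s_1\le\beta\le n$ by~\eqref{eq:basic}. We can therefore cut the sorted input into consecutive \emph{blocks} of whole clusters, each with between $\beta$ and $3\beta$ elements: close a block once it has at least $\beta$ elements, and add the remainder to the last block.

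Let $P_b$ be the contribution of block $b$ to the sum $P(L)=\sum_i s_i(\min\{s_i,L\}-1)$. Since $P(L)\ge(L-1)H(L)\ge(L-1)n2^{-h}$, we have
\[
P_b\le3\beta(L-1)\le6P(L)/q.
\]
Call a block \emph{hit} if $S$ contains two equal elements from it. Blocks are hit independently. By Lemma~\ref{lem:birthday}, block $b$ is hit with probability at least
\[
\tfrac1{10}\min\{1,\tau^2P_b\}\ge\frac{qP_b}{60P(L)}.
\]
So the number $Y$ of hit blocks has mean at least $q/60$. By Chebyshev's inequality, $\Pr[Y<q/120]\le240/q<1/4$.

Each block contributes at least $2w$ elements to $S$ in expectation, so it contributes fewer than $w$ with probability at most $2/w$. There are at most $B/(2w)$ blocks, and $B/w^2=o(1)$. Thus, with probability at least $1/2$, we have $|S|\le20T$ and $Y\ge q/120$, and every block has at least $w$ sampled elements. Fix such an $S$.

Each hit block contains an equal pair at consecutive ranks $r,r+1$ of $S$. The procedure succeeds if a window starts in $\{r-w+1,\dots,r\}$. For the second, fourth, sixth, \dots\ hit block, these ranges consist of positive ranks and are disjoint, because the preceding hit block has at least $w$ sampled elements. So there are at least $w\lfloor Y/2\rfloor\ge wq/360$ successful starting ranks among at most $20T$. Since $2^hwq/T\ge1/2$, one of them is chosen with probability at least $1-e^{-1/14400}$.
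\end{proof}

\subsection{Clairvoyant and oblivious algorithms}

One schedule gives both an algorithm tailored to $G$ and an algorithm that knows nothing about $G$.

\begin{theorem}\label{thm:upper}
Let $c_0,c_1,\ldots\ge1$ satisfy $\sum_j1/c_j\le2$. There is a Las Vegas algorithm $\cA$ such that, for every $G$ with an edge,
\[
\universal(\cA,G)\in O\Big(\min\big\{R(G)\log\log(4R(G)),\;\; c_{j(G)}R(G),\;\; k\Lambda\big\}\Big),
\]
with an absolute constant. On every input, $\cA$ makes $O(n\log n)$ comparisons.
\end{theorem}
\begin{proof}
Let $T$ and $B$ range over the powers of two. We give each of the following tasks a \emph{price}:
\begin{itemize}
\item \texttt{Sample Sorting}$(T)$ has price $T\log2T$.
\item \texttt{Window Sorting}$(B,2^j)$, where $2^j\le\frac1{1000}\log B$, has price $B\min\{c_j,\log\log B\}$.
\end{itemize}
In phase $X=1,2,4,\dots$, the algorithm runs each task of price at most $X$ a constant number of times, with fresh coins. It stops when it finds a duplicate or has sorted the entire input. We choose the constant so that the success probabilities in Lemmas~\ref{lem:birthday} and~\ref{lem:window} are amplified to $3/4$.

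Phase $X$ makes $O(X)$ comparisons. Indeed, the costs of the sampling tasks form a geometric series. The window tasks with $c_jB\le X$ cost $O(\sum_jX/c_j)$. The window tasks with $B\log\log B\le X$ cost $O(X)$, as each $B$ has at most $\log\log B$ values of $j$. This gives the $O(n\log n)$ bound. Moreover, if one of the two lemmas applies to a task of price $p$, then every phase $X\ge p$ fails with probability at most $1/4$, so the expected cost is $O(p)$.

By Lemma~\ref{lem:birthday}, the expected cost is $O(k\Lambda)$. This is $O(R(G))$ if $k$ is bounded, so assume that $k$ is large. Let $L$ be the smallest minimizer in $R=R(G)$, let $h=2^{j(G)}$, and let $B$ be the least power of two with $B\ge2R$. Then $h(L)\le h<2h(L)$. By~\eqref{eq:basic}, $2k\le B\le k^{5/4}$, so $\Lambda\le\log B\le2\Lambda$.

If $h>\frac1{1000}\log B$, then $R\ge k\sqrt{h(L)\Lambda}\in\Omega(k\Lambda)$, and we are done. Otherwise,
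\[
B^2P(L)\ge4n^2h(L)\Lambda\ge n^2h\log B.
\]
So Lemma~\ref{lem:window} applies to \texttt{Window Sorting}$(B,h)$, whose price is within the first two bounds.
\end{proof}

For a fixed $G$, choose $c_{j(G)}=1$ and $c_j=2^{j+1}$ for all other $j$. This gives a \emph{clairvoyant} Las Vegas algorithm of cost $O(R(G))$, which needs to know only the scale of $G$.

\section{Lower bounds for element distinctness}\label{sec:lower}

We first summarize an arbitrary algorithm by a \emph{profile}, which records how thoroughly it examines each part of the sorted order. The profile does not depend on $G$. This allows us to test the same profile against many graphs.

Fix an algorithm $\cA$, a sufficiently large integer $B$, and $n\ge B^{4/5}$. Put $D=\lfloor\frac14\log B\rfloor$. All $o(1)$ terms tend to zero uniformly as $B\to\infty$. Let $x=(x_1,\dots,x_n)$ consist of independent uniform points of $[0,1)$. We run $\cA$ on $x$ for at most $B$ comparisons. Ranks are numbered $0,\dots,n-1$ and identified with $\Z_n$.

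\paragraph{The strategy.}
For each element we maintain an \emph{exposed prefix} of its binary expansion, which is initially empty and has length at most $D$. We call binary strings of length at most $D$ \emph{nodes}, and those of length $D$ \emph{cells}. An element is \emph{deep} if its exposed prefix has length $D$. When an element becomes deep, we reveal its order relative to the other deep elements of its cell.

To answer a comparison, we repeat the following step while one of the two exposed prefixes is a prefix of the other and the shorter has length less than $D$: expose one more digit of the shorter, or of the first if they are equally long. Afterwards, either the prefixes determine the answer, or both elements are deep in the same cell and their order has been revealed.

Each newly exposed digit is uniform given the past. Extending a strictly shorter prefix thus ends the loop with probability at least $1/2$. Each step with equal lengths is followed by such an extension. Hence
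\begin{equation}\label{eq:digits}
\E[\text{number of exposed digits}]\le4B.
\end{equation}

An element \emph{enters} the empty node when it is first touched, and enters any other node $v$ when its exposed prefix becomes $v$. Let $e_v$ count the elements that enter $v$, and let $N_v$ count all elements whose expansion begins with $v$. We call the run \emph{regular} if, for every cell $u$ and every prefix $v$ of $u$,
\begin{equation}\label{eq:regular}
\tfrac12n2^{-D}\le N_u\le2n2^{-D}
\qquad\text{and}\qquad
e_u\le2\cdot2^{|v|-D}e_v+2^D.
\end{equation}

\begin{claim}\label{clm:regular}
The run is regular with probability $1-o(1)$.
\end{claim}
\begin{proof}
By Chebyshev's inequality, the first condition fails for some cell with probability at most $4\cdot4^D/n=o(1)$.

For the second, fix $u$ and $v\ne u$, and list the elements in the order in which they enter $v$. When an element enters $v$, its remaining digits are uniform, even given the history and the exact values of all earlier entrants. So the entrants lie in $u$ independently with probability $2^{|v|-D}$. (Pad the list with independent dummy entrants to length $2B$.) A binomial variable $X$ with mean $\mu$ satisfies $\E e^X\le e^{2\mu}$, so $\Pr[X\ge2\mu+2^D]\le\exp(-2^D)$. Apply this to each initial segment of the list. Every element that enters $u$ is among the first $e_v\le2B$ entrants of $v$. A union bound gives failure probability at most $2B(D+1)2^D\exp(-2^D)=o(1)$.
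\end{proof}

\begin{definition}
The \emph{profile} is the random function $a\colon\Z_n\to[0,1]$ defined as follows. In a regular run, $a(r)=e_u/N_u$, where $u$ is the cell containing the element of rank $r$. In other runs, $a=0$. Let $\theta$ be uniform on $\Z_n$ and independent of everything else. For $0\le d\le D$, put
\[
M_d=\max\{a(\theta+t): t\in\Z,\ 0\le t<n2^{-d}\}.
\]
\end{definition}

Note that $M_0\ge\dots\ge M_D$. The comparison budget limits the profile in two ways.

\begin{lemma}\label{lem:budget}
We have $\E\,a(\theta)\le\dfrac{4B}{Dn}$ and $\displaystyle\sum_{d=0}^D\E M_d\le\frac{80B}{n}$.
\end{lemma}
\begin{proof}
The sum $\sum_ra(r)$ is at most the number of deep elements, and each of these has $D$ exposed digits. So~\eqref{eq:digits} gives the first bound.

For the second, fix a regular run and a node $v$ of length $d$. The range of ranks that defines $M_d$ meets the ranks of $v$ for at most $N_v+n2^{-d}\le3n2^{-d}$ values of $\theta$. By~\eqref{eq:regular}, the profile is at most $(2^{d+2}e_v+2\cdot4^D)/n$ on these ranks. Summing over the $2^d$ nodes, the average of $M_d$ over $\theta$ is at most
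\[
\frac1n\Big(12\sum_{|v|=d}e_v+6\cdot4^D\Big).
\]
The sum of $e_v$ over all nodes counts the touched elements and the exposed digits, so its expectation is at most $6B$. Finally, $6(D+1)4^D\le8B$ for large $B$.
\end{proof}

\paragraph{Planting a graph.}
Let $G\in\bG_n$ have an edge. Lay out its clusters consecutively on the \emph{slots} $0,\dots,n-1$, from largest to smallest. Let $\sigma(t)+1$ be the size of the cluster containing slot $t$. The clusters of size at least $L$ then occupy exactly the slots $t<H(L)$. We give slot $t$ to the element of rank $\theta+t$, and call two elements \emph{mates} if their slots belong to the same cluster. Put
\[
Z=\sum_{t=0}^{n-1}\sigma(t)\,a(\theta+t)^2.
\]

\begin{lemma}\label{lem:plant}
Suppose that $k\ge B^{4/5}$, and that $\cA$ is a bounded-error algorithm with universal cost at most $B/12$, either on $G$ or on the edgeless graph. Then $\E\min\{1,Z\}\ge3/16$.
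\end{lemma}
\begin{proof}
Define an input $I$ by giving each element the value $(\theta+t)\bmod n$, where $t$ is the first slot of its cluster. Then $G(I)\cong G$. Call a cluster \emph{wrapped} if it contains the ranks $n-1$ and $0$. All other clusters occupy intervals of ranks, and are ordered in $I$ as they are in $x$. So the runs on $x$ and $I$ agree until $\cA$ compares two mates or touches a wrapped cluster. Two compared elements in the same cell are both deep. By Lemma~\ref{lem:coupling}, one of the following events therefore occurs in the run on $x$ with probability at least $1/4$:
\begin{enumerate}
\item[(i)] the run is not regular;
\item[(ii)] a wrapped cluster is touched;
\item[(iii)] two touched mates of a cluster that is not wrapped lie in different cells;
\item[(iv)] the run is regular and some cell contains two deep mates.
\end{enumerate}
Event~(i) has probability $o(1)$ by Claim~\ref{clm:regular}.

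For (ii) and (iii), condition on $\theta$ and on the sorted list of values of $x$. The ranking of the elements remains uniform. By Lemma~\ref{lem:ranks}, a given rank is touched with probability at most $2B/n$, and two given ranks with probability at most $(2B/n)^2$.

Cluster $i$ is wrapped with probability $(s_i-1)/n$. So (ii) has probability at most $2BP/n^2=2B/k^2=o(1)$. Next, the sorted values determine fewer than $2^D$ boundaries between consecutive ranks in different cells. Over the choice of $\theta$, a boundary falls inside cluster $i$ with probability $(s_i-1)/n$, and it then separates at most $s_i^2/4$ pairs. By~\eqref{eq:basic}, event~(iii) has probability at most
\[
\Big(\frac{2B}n\Big)^2\,2^D\sum_i\frac{(s_i-1)s_i^2}{4n}\le\frac{\sqrt2\cdot2^DB^2}{k^3}\le\sqrt2\,B^{-3/20}=o(1).
\]

For (iv), condition instead on $\theta$ and on the cell of every element. The rankings within the cells are then independent and uniform, and the strategy learns about them only through the relative order of deep elements. Condition also on the transcript, which determines regularity and the profile. By Lemma~\ref{lem:ranks}, two given ranks of a cell $u$ are both deep with probability at most $(e_u/N_u)^2$. The element in slot $t$ has $\sigma(t)$ mates. So the conditional probability of (iv) is at most $\min\{1,Z\}$.

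Altogether, $1/4\le o(1)+\E\min\{1,Z\}$.
\end{proof}

\subsection{No randomized algorithm is \texorpdfstring{$o(\log\log n)$}{o(log log n)}-competitive}

Call a graph \emph{$h$-flat} if it has an edge, all its clusters of size at least two have the same size, and $h(2)=h$. For such a graph, $R(G)=n\sqrt{h\Lambda/P}$ and $j(G)=\lceil\log h\rceil$. We show that solving flat graphs of different scales costs as much as the \emph{sum} of their complexities.

\begin{proposition}\label{prop:sum}
Let $B$ be sufficiently large and $\mathcal J\subseteq\{0,\dots,\lfloor\log D\rfloor\}$. For $j\in\mathcal J$, let $G_j\in\bG_n$ be $2^j$-flat with $B^{4/5}\le k(G_j)\le B$. If a bounded-error algorithm has universal cost at most $B/12$ on every $G_j$, then $\sum_{j\in\mathcal J}R(G_j)\in O(B)$.
\end{proposition}
\begin{proof}
For $0\le j\le J=\lfloor\log D\rfloor$, put $\mu_j=\E M_{2^j-1}$. Since $M_d$ is non-increasing, Lemma~\ref{lem:budget} gives $\sum_j2^j\mu_j\le2\sum_d\E M_d\in O(B/n)$. Define the thresholds
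\[
y_j=16\sum_{i=j}^J2^{(i-j)/2}\mu_i.
\]
They satisfy $y_j\ge16\mu_j$ and $y_j\ge\sqrt2\,y_{j+1}$. Exchanging the order of summation gives
\begin{equation}\label{eq:thresholds}
\sum_j2^jy_j\le64\sum_i2^i\mu_i\in O(B/n).
\end{equation}
Put $\Phi_j=\E\big[a(\theta)^2\,\mathbf 1[a(\theta)\le y_j]\big]$.

Fix $j\in\mathcal J$ and plant $G_j$. Write $P_j$ and $\Lambda_j$ for its parameters. Only slots $t<n2^{-(2^j-1)}$ have $\sigma(t)>0$. By Markov's inequality, $M_{2^j-1}\le y_j$ with probability at least $15/16$, and then every term of $Z$ with $\sigma(t)>0$ has $a(\theta+t)\le y_j$. Each $\theta+t$ is uniform and independent of $a$, and $\sum_t\sigma(t)=P_j$. So Lemma~\ref{lem:plant} gives
\[
\tfrac3{16}\le\E\min\{1,Z\}\le\tfrac1{16}+P_j\Phi_j.
\]
Hence $1/P_j\le8\Phi_j$, and in particular $y_j>0$. As $\Lambda_j\in O(D)$, the inequality of arithmetic and geometric means yields
\[
R(G_j)\le n\sqrt{8\cdot2^j\Lambda_j\Phi_j}\in O\Big(n\,2^jy_j+nD\,\frac{\Phi_j}{y_j}\Big).
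\]
The first terms sum to $O(B)$ by~\eqref{eq:thresholds}. For the second terms, the thresholds decrease geometrically, so every $z>0$ satisfies $\sum_{j:\,y_j\ge z}z^2/y_j\le4z$. By Lemma~\ref{lem:budget},
\[
\sum_{j\in\mathcal J}\frac{\Phi_j}{y_j}\le4\,\E\,a(\theta)\le\frac{16B}{Dn}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ratio}
Let $n$ be sufficiently large, let $J=\lfloor\log\log n\rfloor-6$, and let $c_0,\dots,c_J\ge1$. Suppose that a bounded-error algorithm $\cA$ satisfies $\universal(\cA,G)\le c_{j(G)}R(G)$ for all $G\in\bG_n$ of scale at most $J$. Then $\sum_{j=0}^J1/c_j$ is at most an absolute constant.

Consequently, for every bounded-error $\cA$ there are a graph $G\in\bG_n$ and a Las Vegas algorithm $\cA'$ with $\universal(\cA,G)\in\Omega(\log\log n)\cdot\universal(\cA',G)$.
\end{theorem}
\begin{proof}
Indices with $c_j>\log n$ contribute at most $1$ to the sum. Let $\mathcal J$ consist of the other indices. For $j\in\mathcal J$, put $h=2^j\le\frac1{64}\log n$ and $s=\lceil h2^hc_j^2\sqrt n\,\rceil$. Then $2\le s\le n2^{-h}$. Let $G_j$ have $\lfloor n2^{1-h}/s\rfloor$ clusters of size $s$, and let all its other vertices be isolated. These clusters have total size in $(n2^{-h},n2^{1-h}]$, so $G_j$ is $h$-flat. Moreover,
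\[
P(G_j)\in\Theta\big(hc_j^2n^{3/2}\big),\qquad
k(G_j)\in\Theta\Big(\frac{n^{1/4}}{c_j\sqrt h}\Big),\qquad
R(G_j)\in\Theta\Big(\frac{n^{1/4}\sqrt{\log n}}{c_j}\Big).
\]
Choose $B\in\Theta(n^{1/4}\sqrt{\log n})$ with $B\ge12c_jR(G_j)$ for all $j\in\mathcal J$. For large $n$, we have $2^J\le D$ and $B^{4/5}\le k(G_j)\le B$. Proposition~\ref{prop:sum} gives $\sum_{j\in\mathcal J}B/c_j\in O(B)$, which is the first statement.

Taking all $c_j$ equal shows that some $G$ has $\universal(\cA,G)\in\Omega(J\cdot R(G))$. Let $\cA'$ be the clairvoyant algorithm for this $G$.
\end{proof}

\subsection{A \texorpdfstring{$\log\log n$}{log log n}-competitive algorithm}

It remains to show that no algorithm beats $R(G)$ on any graph. A general graph has clusters at many scales, and treating them separately would lose a non-constant factor. We control them all at once by the maximal function
\[
a^*=\max_{1\le\ell\le n}\frac1\ell\sum_{t=0}^{\ell-1}a(\theta+t).
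\]

\begin{claim}\label{clm:maximal}
For every $\lambda>0$, we have $\Pr[a^*>\lambda]\le8B/(Dn\lambda)$.
\end{claim}
\begin{proof}
Fix $a$ and extend it periodically to $\Z$. Among the $\theta\in\{0,\dots,n-1\}$ with $a^*>\lambda$, repeatedly take the smallest one not yet covered, and cover it by an interval that starts there and witnesses $a^*>\lambda$. These intervals are disjoint, lie in $[0,2n)$, and have average above $\lambda$. So their total length is at most $2\sum_{r\in\Z_n}a(r)/\lambda$. Now divide by $n$, take expectations and apply Lemma~\ref{lem:budget}.
\end{proof}

\begin{theorem}\label{thm:complexity}
For every $G\in\bG_n$, some Las Vegas algorithm has universal cost $O(R(G))$, and every bounded-error algorithm has universal cost $\Omega(R(G))$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, first let $G$ have an edge, and write $R=R(G)$. If $k$ is bounded, then so is $R$, and Lemma~\ref{lem:coupling} suffices. Otherwise, put $B=\lfloor10^{-5}R\rfloor$. For large $k$, \eqref{eq:basic} gives $k\le B\le k^{5/4}$, and hence $\Lambda\le5D$.

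Plant $G$, and put $d(L)=\min\{h(L)-1,D\}$, so that $H(L)\le n2^{-d(L)}$. Since $\sigma(t)$ is the number of $L\ge2$ with $t<H(L)$,
\begin{equation}\label{eq:layers}
Z=\sum_{L=2}^{s_1}\ \sum_{t<H(L)}a(\theta+t)^2\le a^*\sum_{L=2}^{s_1}H(L)\,M_{d(L)}.
\end{equation}
For $0\le d\le D$, let $W_d$ be the sum of $H(L)$ over all $L$ with $d(L)\le d$. If this sum is not empty, it equals $P(L)$ for the largest such $L$. This $L$ satisfies $h(L)\le d+1$ if $d<D$, and $h(L)\le2\Lambda\le10D$ if $d=D$. The definition of $R$ says that $P(L)\le n^2h(L)\Lambda/R^2$. Thus, in all cases,
\[
W_d\le10(d+1)\,n^2\Lambda/R^2.
\]
Put $M_{D+1}=0$. Summation by parts gives
\[
\sum_LH(L)M_{d(L)}=\sum_{d=0}^D(M_d-M_{d+1})W_d
\le\frac{10n^2\Lambda}{R^2}\sum_{d=0}^D(d+1)(M_d-M_{d+1})
=\frac{10n^2\Lambda}{R^2}\sum_{d=0}^DM_d.
\]
By Claim~\ref{clm:maximal}, Lemma~\ref{lem:budget} and Markov's inequality, with probability at least $15/16$ we have both $a^*\le256B/(Dn)$ and $\sum_dM_d\le2560B/n$. In this event, \eqref{eq:layers} gives
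\[
Z\le50\cdot256\cdot2560\cdot B^2/R^2<1/16.
\]
So $\E\min\{1,Z\}\le1/8$. By Lemma~\ref{lem:plant}, the algorithm has universal cost above $B/12$, both on $G$ and on the edgeless graph. The graph with a single edge has $R\in\Theta(n\log n)$, so this also settles the edgeless case.
\end{proof}

We can now compare the algorithm of Theorem~\ref{thm:upper} with both kinds of competitor.

\begin{theorem}\label{thm:competitive}
There is a Las Vegas algorithm $\cA$ such that, for every $G\in\bG_n$:
\begin{enumerate}
\item[(a)] $\universal(\cA,G)\in O\big(\log\log(4R(G))\big)\cdot\universal(\cA',G)$ for every bounded-error $\cA'$. In particular, $\cA$ is $O(\log\log n)$-competitive.
\item[(b)] $\universal(\cA,G)\in O(1)\cdot\universal(\cA',G)$ for every deterministic $\cA'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:upper} with any admissible sequence. Theorem~\ref{thm:complexity} gives (a), and it gives (b) for the edgeless graph. For the other graphs, we show that a deterministic $\cA'$ has universal cost $\Omega(k\Lambda)$.

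If $P\le\sqrt n$, then $H(L)\le\sqrt n$ for all $L$. So $h(L)\ge\frac12\log n\ge\Lambda/4$ and $R(G)\ge k\Lambda/2$, and Theorem~\ref{thm:complexity} applies.

Suppose that $P>\sqrt n$, and recall that $G$ has $m$ clusters. If $m>n/2$, then $k<n^{3/4}$ gives $k\Lambda\in O(m)$. If $m\le n/2$, then $P\ge n^2/m-n\ge n^2/(2m)$, so $k\le\sqrt{2m}$ and again $k\Lambda\in O(m)$. Now run $\cA'$ on distinct values for at most $\lfloor m/2\rfloor$ comparisons. It touches at most $m$ elements, and these can be placed in different clusters of $G$ without changing their order. The answers are thus consistent with both outputs, and $\cA'$ needs more than $m/2$ comparisons on some input with graph $G$.
\end{proof}

Part~(a) is tight by Theorem~\ref{thm:ratio}. The overhead need not be spread evenly over the scales, and we obtain the exact trade-off.

\begin{theorem}\label{thm:kraft}
Let $c_0,c_1,\ldots\ge1$. There is a randomized algorithm that is within a factor $O(c_{j(G)})$ of optimal on every graph $G$ with an edge, for all $n$, if and only if $\sum_j1/c_j<\infty$.
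\end{theorem}
\begin{proof}
By Theorem~\ref{thm:complexity}, the optimum is $\Theta(R(G))$. If the series converges, multiply the sequence by a constant and apply Theorem~\ref{thm:upper}. Conversely, Theorem~\ref{thm:ratio} bounds all partial sums by one constant.
\end{proof}

\section{Order optimality for element distinctness}

In the order-oblivious model, the competitor also knows how the clusters are arranged in the sorted order.

\begin{theorem}\label{thm:order}
The algorithm of Theorem~\ref{thm:upper} is $O(\log n)$-order-competitive, and no bounded-error algorithm is $o(\log n)$-order-competitive.
\end{theorem}
\begin{proof}
On inputs without duplicates, the two models coincide. Let $I$ have a duplicate, let $\cA'$ be a bounded-error algorithm, and put $B=12\order(\cA',I)$. Break the ties of $I$ to get an input $I'$, and apply the same uniformly random permutation to both. The two runs agree until two elements that are equal in $I$ are compared. Lemmas~\ref{lem:coupling} and~\ref{lem:ranks} give $1/4\le(2B/n)^2P/2=2B^2/k^2$. So $\order(\cA',I)\in\Omega(k)$, while our algorithm has cost $O(k\log n)$.

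Conversely, by Theorem~\ref{thm:complexity}, every bounded-error algorithm has cost $\Omega(n\log n)$ on some input with exactly one equal pair. A competitor that knows the ranks of this pair selects and compares its two elements using $O(n)$ comparisons. It falls back on sorting if they differ.
\end{proof}

\section{Set intersection}

The input now consists of two lists $X$ and $Y$ of length $n$. As in~\cite{HRR}, isomorphisms of the equality graph must preserve the two sides, and permutations act within each list. The lower bound below uses the family of instances from~\cite{HRR}, with a random choice in place of their adaptive adversary.

\begin{theorem}\label{thm:intersection}
Set intersection has a Las Vegas algorithm that is $O(\log n)$-competitive and $O(\log n)$-order-competitive. No bounded-error algorithm achieves $o(\log n)$ in either model.
\end{theorem}
\begin{proof}
\emph{Upper bound.} In round $t=1,2,4,\dots$, do the following five times: choose $\min\{t,n\}$ elements uniformly from each list, sort them together, and look for a common value. Stop when one is found, or after a round with $t\ge n$. Round $t$ costs $O(t\log n)$.

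Fix an input, a bounded-error $\cA'$, and $B=12\order(\cA',(X,Y))\ge1$. It suffices for both models to show that our cost is $O(B\log n)$.

If the lists are disjoint, change a uniformly random element of $X$ to a value of $Y$. This affects the first $B$ comparisons with probability at most $2B/n$. So $B\ge n/8$ by Lemma~\ref{lem:coupling}, which suffices.

Otherwise, permute both lists uniformly. Obtain a disjoint instance by making each element of $Y$ slightly larger. By Lemma~\ref{lem:coupling}, with probability at least $1/4$, the first $B$ comparisons of $\cA'$ touch equal elements of $X$ and $Y$. Each newly touched position holds a uniformly random untouched element of its list. So the touched elements lie among the first $2B$ of two independent uniform orderings of the lists. Each round with $t\ge2B$ therefore fails with probability at most $(3/4)^5<1/4$, and our expected cost is $O(B\log n)$.

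\emph{Lower bound.} Put $D=\lfloor\frac13\log n\rfloor$ and divide $[0,1)$ into $2^D$ equal cells. For $j=1,\dots,2^D$, let $X$ contain $j$ copies of the midpoint of the $j$-th cell, and fill the rest of $X$ with copies of $-1$. Let $Y$ consist of independent uniform points of $[0,1)$. Almost surely, the lists are disjoint. Obtain $Y'$ by moving a uniformly random element of $Y$ to the midpoint of its cell.

Let $\cA$ be a bounded-error algorithm, and put $B=12\,\E\cost(\cA,(X,Y'))$. Answer its first $B$ comparisons on $(X,Y)$ by the strategy of Section~\ref{sec:lower}, with this $D$. The midpoints are deep from the start, and comparisons with $-1$ expose nothing. The proof of~\eqref{eq:digits} is unchanged, so at most $4B/D$ elements of $Y$ become deep in expectation. If the moved element does not become deep, its exposed prefix decides all its comparisons, and the two runs agree. Lemma~\ref{lem:coupling} gives $4B/(Dn)\ge1/4$. Hence $\cA$ has cost $\Omega(n\log n)$ on some outcome $(X,Y')$.

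In this outcome, the common value is the unique value that occurs $j$ times in $X$, for some $j\le2^D$. A competitor that knows $j$ finds the median of $X$ and discards all its copies. It sorts the remaining $O(n^{2/3})$ elements, and compares the value of multiplicity $j$ with all of $Y$. It falls back on sorting if this fails. On every input with the same equality graph, it makes $O(n)$ comparisons. This proves the lower bound in both models.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} P.~Afshani, J.~Barbay, and T.~M. Chan. Instance-optimal geometric algorithms. In \emph{FOCS}, 2009.

\bibitem{AK} M.~J. Atallah and S.~R. Kosaraju. An adversary-based lower bound for sorting. \emph{Information Processing Letters} 13, 1981.

\bibitem{BGN} O.~Ben-Eliezer, T.~Grossman, and M.~Naor. On the instance optimality of detecting collisions and subgraphs. In \emph{ICALP}, 2025. arXiv:2312.10196.

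\bibitem{BGRT} O.~Ben-Eliezer, T.~Grossman, V.~Rozho\v{n}, and J.~T\v{e}tek. Collision detection is instance $\widetilde{\mathrm O}$ptimal under the birthday threshold. arXiv:2609.37342, 2026.

\bibitem{BFPRT} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds for selection. \emph{Journal of Computer and System Sciences} 7, 1973.

\bibitem{BGLY} A.~Borodin, L.~J. Guibas, N.~A. Lynch, and A.~C. Yao. Efficient searching using partial ordering. \emph{Information Processing Letters} 12, 1981.

\bibitem{BCR} G.~S. Brodal, S.~Chaudhuri, and J.~Radhakrishnan. The randomized complexity of maintaining the minimum. \emph{Nordic Journal of Computing} 3, 1996.

\bibitem{GKN} T.~Grossman, I.~Komargodski, and M.~Naor. Instance complexity and unlabeled certificates in the decision tree model. In \emph{ITCS}, 2020.

\bibitem{Dijkstra} B.~Haeupler, R.~Hlad\'{\i}k, V.~Rozho\v{n}, R.~E. Tarjan, and J.~T\v{e}tek. Universal optimality of Dijkstra via beyond-worst-case heaps. In \emph{FOCS}, 2024.

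\bibitem{HWZ} B.~Haeupler, D.~Wajc, and G.~Zuzic. Universally-optimal distributed algorithms for known topologies. In \emph{STOC}, 2021.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood. A maximal theorem with function-theoretic applications. \emph{Acta Mathematica} 54, 1930.

\bibitem{HRR} I.~van der Hoog, E.~Rotenberg, and D.~Rutschmann. Tight better-than-worst-case bounds for element distinctness and set intersection. arXiv:2511.02954, 2025.

\bibitem{Jacob} R.~Jacob. Optimal randomized comparison based algorithms for collision. In \emph{MFCS}, 2007.

\bibitem{Levin} L.~A. Levin. Universal sequential search problems. \emph{Problems of Information Transmission} 9, 1973.

\bibitem{MT} U.~Manber and M.~Tompa. The complexity of problems on probabilistic, nondeterministic, and alternating decision trees. \emph{Journal of the ACM} 32, 1985.

\bibitem{MG} J.~Misra and D.~Gries. Finding repeated elements. \emph{Science of Computer Programming} 2, 1982.

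\bibitem{MS} J.~I. Munro and P.~M. Spira. Sorting and searching in multisets. \emph{SIAM Journal on Computing} 5, 1976.

\end{thebibliography}

\end{document}
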